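\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\disc}{{\mathcal D}}
\newcommand{\PiD}{\Pi_\disc}
\newcommand{\gD}{\nabla_{\!\disc}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\err}{\mathsf{err}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\assum}[1]{{\rm\textbf{(#1)}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[GDM for degenerate parabolic problems, and first-order convergence]{The gradient discretisation method for degenerate parabolic problems, with first-order convergence of the enthalpy method for the Stefan and porous medium equations}
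\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Implicit mass-lumped gradient schemes are analysed for the equation $\partial_te-\Delta\beta(e)=f$, where $\beta$ is non-decreasing and may be constant on intervals. For monotone schemes, the errors on the temperature in $L^2(L^2)$ and on the enthalpy in $L^\infty(H^{-1})$ are shown to be $\mathcal O(h|\ln h|^{1/2}+\tau)$. The data are bounded and the initial temperature is in $H^1_0$; without the last condition, $\tau$ is replaced by $\tau^{1/2}$. The result applies to the classical enthalpy method, based on lumped $\mathbb P_1$ finite elements, on convex polytopes of any dimension and on locally refined meshes. It requires no regularisation, no relation between $h$ and $\tau$, and no assumption on the free boundary. The order in $h$ is optimal up to the logarithm. For non-monotone schemes, the order $4/5$ is obtained.
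\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the accuracy of the enthalpy method, that is, of implicit mass-lumped schemes for degenerate parabolic equations of Stefan and porous medium type. We prove that, when its stiffness matrix is monotone, this method converges with order one in the mesh size $h$, up to a factor $|\ln h|^{1/2}$. This holds in every dimension and for all bounded data. The free boundary may be irregular, and mushy regions are allowed.

\medskip

We work in the gradient discretisation method (GDM) \cite{GDM}. A scheme is described there by a space of unknowns and by operators that reconstruct functions and gradients, so that the analysis can be based on a short list of properties of these operators. The convergence of gradient schemes for degenerate parabolic equations was proved by compactness in \cite{EFGHG,DE}. Error estimates, whose rates depend on the regularity of the exact solution, are given in \cite{CDGMBP}.

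\medskip

The question of the order of convergence goes back to the 1980s. For the Stefan problem, Elliott \cite{Elliott} proved that the enthalpy method approximates the temperature in $L^2$ with order $1/2$, for a time step $\tau$ of size $h$. Regularised schemes are analysed in \cite{JR,Nochetto,NV}. The orders found there are fractional in general, and improve when the exact solution satisfies a non-degeneracy condition at the free boundary. For the porous medium equation, see \cite{Rose,NV,EL}. The time discretisation alone is well understood, and has order one \cite{Rulla,NSV}. The closest result to ours is due to Rulla and Walkington \cite{RW}, who reached first order, up to logarithms, for a finite element scheme in two space dimensions and under additional regularity of the data. We are not aware of an earlier estimate of this order, based only on assumptions on the data, either in three dimensions or for merely bounded initial values. Both cases are covered here, for the lumped scheme used in practice and without quasi-uniformity of the mesh.

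\medskip

Our strategy is taken from the super-convergence analysis of constrained optimal control problems by Droniou, Nataraj and Shylaja \cite{DNS}, which builds on Meyer and R\"osch \cite{MR}. In that setting, a piecewise constant control is tied to the adjoint state by a pointwise monotone relation. This relation is tested cell by cell, the linear equations are handled through a super-convergence property of the scheme, and the cells where the constraint switches are assumed to fill a region of measure $\mathcal O(h)$.

We let the enthalpy act as the control and the temperature as the adjoint state. Two difficulties then appear. Firstly, nothing is known about the size of the region where the phase changes. Lemma \ref{lem:layer} bounds the contribution of this region directly from the equation. Secondly, the source term of the linear problem is the time derivative of the enthalpy, which is not in $L^2$, so the linear super-convergence cannot be applied to it. Lemma \ref{lem:time} shows that the exact and the discrete enthalpies each have half a time derivative in $L^2$, in the Nikolskii sense. The time derivative can thus be shared between them, at the cost of a logarithm. As a result, only $L^2$ estimates on the linear scheme are needed.

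We do not know whether the logarithm can be removed, nor whether first order holds for non-monotone schemes.

\medskip

The model is described in Subsection \ref{sec:model}, and two consequences of the main results are given in Subsection \ref{sec:cases}. Section \ref{sec:GDM} introduces the schemes and the assumptions on them. The error estimates are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. Section \ref{sec:sharp} shows that the order in $h$ cannot be improved. The time discretisation error is recalled in an appendix, Section \ref{sec:app}.

\subsection{The degenerate parabolic problem}\label{sec:model}

Let $\Omega\subset\R^d$ ($d\ge2$) be a bounded convex open set, $T>0$ and $Q=\Omega\times(0,T)$. We consider
\begin{equation}\label{pde}
\partial_te-\Delta\beta(e)=f\ \mbox{ in }Q,\qquad \beta(e)=0\ \mbox{ on }\partial\Omega\times(0,T),\qquad e(0)=e_0 .
\end{equation}
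We call $e$ the enthalpy and $\theta=\beta(e)$ the temperature. The data are bounded, and $M>0$ is such that
\[
\norm{e_0}_{L^\infty(\Omega)}+T\norm{f}_{L^\infty(Q)}\le M .
\]
The following is assumed throughout.
\begin{itemize}
\item[\assum{B1}] The function $\beta:\R\to\R$ is non-decreasing and $L$-Lipschitz, $\beta(0)=0$, and $|s|\le L(1+|\beta(s)|)$ for all $s$.
\item[\assum{B2}] Up to a null set, $[-M,M]$ is a finite or countable union of closed intervals $J_j$ with disjoint interiors. For some $b_j\ge0$ and $\Lambda\ge1$,
\[
b_j\le\beta'\le\Lambda b_j\ \mbox{ a.e. on }J_j,\qquad \sum_j|J_j|^{1/2}\le\Lambda .
\]
\end{itemize}

We write $\norm{\cdot}$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, $A$ for the operator $-\Delta$ with Dirichlet conditions, and $\norm{g}_{-1}=\norm{\nabla A^{-1}g}$ for the norm of $H^{-1}(\Omega)$. Problem \eqref{pde} has a unique solution $e\in L^\infty(Q)\cap H^1(0,T;H^{-1}(\Omega))$ with $\theta\in L^2(0,T;H^1_0(\Omega))$, and $|e|\le M$; see \cite{Brezis,Vazquez}.

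Errors will be measured through the functions
\[
\zeta(s)=\int_0^s\sqrt{\beta'(t)}\dd t,\qquad q(a,b)=(a-b)(\beta(a)-\beta(b)).
\]
The bound $\beta'\le L$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{zeta}
L^{-1}(\beta(a)-\beta(b))^2\le(\zeta(a)-\zeta(b))^2\le q(a,b).
\end{equation}

\subsection{Two particular cases of the main results}\label{sec:cases}

Let $\Omega$ be a convex polytope with a conforming, shape-regular simplicial mesh of size $h$. Denote by $\varphi_i$ the $\mathbb P_1$ basis function of the vertex $x_i$. Suppose that
\begin{equation}\label{angle}
(\nabla\varphi_i,\nabla\varphi_j)\le0\quad\mbox{whenever $i\ne j$ and $x_i\in\Omega$.}
\end{equation}
This usual condition holds for non-obtuse meshes and, if $d=2$, for Delaunay meshes \cite{XZ}. It holds in particular for the meshes of a box on which lumped $\mathbb P_1$ elements reduce to the $(2d+1)$-point finite difference scheme. The enthalpy method combines lumped $\mathbb P_1$ elements with the implicit Euler scheme. Let $e_h$ be its piecewise constant enthalpy and $\theta_h$ its piecewise linear temperature, and suppose that $\beta(e_0)\in H^1_0(\Omega)$.

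\begin{itemize}
\item \emph{Two-phase Stefan problem.} Here $\beta$ is constant on an interval, and affine and increasing on each side of it. Then
\begin{equation}\label{intro.stefan}
\norm{\theta-\theta_h}_{L^2(Q)}\le C\big(h(1+|\ln h|)^{1/2}+\tau\big).
\end{equation}
\item \emph{Porous medium equation.} Here $\beta(s)=|s|^{m-1}s$ on $[-M,M]$, with $m>1$. Then \eqref{intro.stefan} holds, and
\begin{equation}\label{intro.pme}
\norm{e-e_h}_{L^{m+1}(Q)}\le C\big(h(1+|\ln h|)^{1/2}+\tau\big)^{\frac2{m+1}} .
\end{equation}
\end{itemize}
If $e_0$ is only bounded, the same estimates hold with $\tau^{1/2}$ instead of $\tau$. These statements follow from Corollary \ref{cor:P1}.

\section{The gradient discretisation method for the degenerate problem}\label{sec:GDM}

\begin{definition}[Mass-lumped gradient discretisation]
A mass-lumped gradient discretisation is a triplet $\disc=(X_\disc,\PiD,\gD)$, where
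\begin{itemize}
\item $X_\disc=\R^I$ for a finite set $I$,
\item $\PiD v=\sum_{i\in I}v_i\one_{\Omega_i}$, for disjoint sets $\Omega_i\subset\Omega$ of positive measure,
\item $\gD:X_\disc\to L^2(\Omega)^d$ is linear and injective.
\end{itemize}
\end{definition}

We set $(u,v)_\disc=(\PiD u,\PiD v)$, $|v|_\disc=\norm{\PiD v}$ and $a_\disc(u,v)=(\gD u,\gD v)$. The operator $A_\disc$ on $X_\disc$ and the dual norm are defined by
\[
(A_\disc u,v)_\disc=a_\disc(u,v),\qquad \norm{u}_{-1,\disc}=(A_\disc^{-1}u,u)_\disc^{1/2}=\max_{v\ne0}\frac{(u,v)_\disc}{\norm{\gD v}} .
\]
For $g\in L^2(\Omega)$, let $\overline Pg\in X_\disc$ be the vector of the averages of $g$ over the sets $\Omega_i$. Functions such as $\beta$ act on vectors componentwise.

Let $\tau=T/N$ and $t_n=n\tau$, and let $f^n$ be the average of $f$ over $(t_{n-1},t_n)$. We write $\delta g^n=g^n-g^{n-1}$. The gradient scheme for \eqref{pde} is
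\begin{equation}\label{GS}
u^0=\overline Pe_0,\qquad \delta u^n+\tau A_\disc\vartheta^n=\tau\overline Pf^n,\qquad\vartheta^n=\beta(u^n)\qquad(1\le n\le N).
\end{equation}
Let $B(s)=\int_0^s\beta$. Each step of \eqref{GS} has a unique solution, namely the minimiser of $u\mapsto\frac12\norm{u-u^{n-1}-\tau\overline Pf^n}_{-1,\disc}^2+\tau\sum_i|\Omega_i|B(u_i)$.

The scheme will be compared with the time-discrete problem
\begin{equation}\label{semi}
e^0=e_0,\qquad\delta e^n+\tau A\theta^n=\tau f^n,\qquad\theta^n=\beta(e^n)\in H^1_0(\Omega)\qquad(1\le n\le N).
\end{equation}
For $g\in L^\infty(\Omega)$, the equation $w+\tau A\beta(w)=g$ has a unique bounded solution, and $\norm{w}_{L^\infty}\le\norm{g}_{L^\infty}$ \cite{BS}. Hence \eqref{semi} is well posed and $|e^n|\le M$.

\subsection{Assumptions on the GDM for elliptic PDEs}

The first two assumptions involve a mesh size $h>0$ and a constant $\kappa\ge1$.

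\begin{itemize}
\item[\assum{A1}] [\emph{Local averages}] Each $\Omega_i$ lies in a closed ball of radius $h_i\le h$. There are non-negative functions $\varphi_i,\rho_i$ on $\Omega$, vanishing outside this ball, such that
\[
\int_\Omega\varphi_i=|\Omega_i|,\qquad\sum_{i\in I}\varphi_i\le1,\qquad\int_\Omega\rho_i=1,\qquad\rho_i\le\kappa h_i^{-d}.
\]
The set $\Omega_\partial=\Omega\setminus\bigcup_i\Omega_i$ lies within distance $h$ of $\partial\Omega$. The reconstruction $\PiD^*v=\sum_iv_i\varphi_i$ satisfies
\begin{equation}\label{lump}
\norm{\PiD^*v-\PiD v}\le\kappa h\norm{\gD v}\qquad\forall v\in X_\disc .
\end{equation}
\end{itemize}
We associate two averaging operators with these functions:
\[
(Pg)_i=\frac1{|\Omega_i|}\int_\Omega g\varphi_i,\qquad(Sg)_i=\int_\Omega g\rho_i .
\]
Note that $(Pg,v)_\disc=(g,\PiD^*v)$, and that $|Pg|_\disc\le\norm{g}$ by Jensen's inequality. For $z\in H^1_0(\Omega)$ with $Az\in L^2(\Omega)$, let $Rz=A_\disc^{-1}PAz$. This is the solution to the linear scheme with source term $Az$.

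\begin{itemize}
\item[\assum{A2}] [\emph{Super-convergence of the linear scheme}] For all such $z$,
\begin{gather}
\norm{\gD Rz}\le\kappa\norm{\nabla z},\qquad\norm{\PiD Rz-z}\le\kappa h\norm{\nabla z},\label{lin1}\\
|Sz-Rz|_\disc\le\kappa\min\big(h^2\norm{Az},\,h\norm{\nabla z}\big).\label{lin2}
\end{gather}
\item[\assum{A3}] [\emph{Monotonicity}] There are $c_{ij}=c_{ji}\ge0$ and $c_i\ge0$ such that
\[
a_\disc(u,v)=\frac12\sum_{i,j\in I}c_{ij}(u_i-u_j)(v_i-v_j)+\sum_{i\in I}c_iu_iv_i .
\]
\end{itemize}
The notation $X\lesssim Y$ stands for $X\le CY$, where $C$ is determined by $d$, $\Omega$, $T$, $M$, $L$, $\Lambda$ and $\kappa$.

\section{Main results: basic error estimate and first-order convergence}\label{sec:main}

The error of the scheme is
\[
\err=\max_{0\le n\le N}\norm{\PiD u^n-e(t_n)}_{-1}+\Big(\sum_{n=1}^N\int_{t_{n-1}}^{t_n}\norm{\zeta(\PiD u^n)-\zeta(e(t))}^2\dd t\Big)^{1/2}.
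\]
By \eqref{zeta}, it controls the error on the temperature in $L^2(Q)$. We set $\varepsilon_\tau=\tau^{1/2}$ in general. If $\beta(e_0)\in H^1_0(\Omega)$, one may instead take $\varepsilon_\tau=\tau(1+\norm{\nabla\beta(e_0)})$.

\subsection{Basic error estimate}

\begin{theorem}[General schemes]\label{th:basic}
Under \assum{A1} and \assum{A2},
\[
\err\lesssim h\tau^{-1/4}+\varepsilon_\tau .
\]
\end{theorem}

If $\beta(e_0)\in H^1_0(\Omega)$, a time step of size $h^{4/5}$ therefore gives an error $\mathcal O(h^{4/5})$.

\subsection{First-order convergence for monotone schemes}

\begin{theorem}[Monotone schemes]\label{th:main}
Under \assum{A1}--\assum{A3}, for every time step,
\[
\err\lesssim h(1+|\ln h|)^{1/2}+\varepsilon_\tau .
\]
\end{theorem}

\subsubsection{Discussion on \assum{B1} and \assum{B2}}

Suppose that $\beta$ is constant on finitely many intervals, and that $\beta'$ is bounded below by a positive constant elsewhere. Then \assum{B2} holds with finitely many $J_j$. This covers the Stefan problem, including the case of several phase changes and of temperature-dependent material properties. A degeneracy $\beta'(s)\sim|s-s_0|^{m-1}$ is covered by taking dyadic intervals on both sides of $s_0$, since the square roots of their lengths are summable.

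The growth conditions in \assum{B1} can always be enforced by changing $\beta$ outside $[-M,M]$. This affects neither the exact solution nor, under \assum{A3}, the discrete one (see Lemma \ref{lem:stab}).

\subsubsection{Application to the enthalpy method}

Consider a mesh as in Subsection \ref{sec:cases}. Let $I$ index its interior vertices, let $\varphi_i$ be the $\mathbb P_1$ basis functions, and let $\Omega_i$ be the barycentric dual cells. Set $\gD v=\nabla\PiD^*v$. Then \eqref{GS} is the enthalpy method, and on $(t_{n-1},t_n]$ we have $e_h=\PiD u^n$ and $\theta_h=\PiD^*\vartheta^n$.

\begin{corollary}[Lumped $\mathbb P_1$ elements]\label{cor:P1}
Let $\Omega$ be a convex polytope. Set $\omega=h(1+|\ln h|)^{1/2}$ if \eqref{angle} holds, and $\omega=h\tau^{-1/4}$ otherwise. Then
\[
\norm{\theta-\theta_h}_{L^2(Q)}+\max_{0\le n\le N}\norm{e(t_n)-\PiD u^n}_{-1}\lesssim\omega+\varepsilon_\tau ,
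\]
where $\kappa$ depends only on $\Omega$ and the shape regularity of the mesh. If \eqref{angle} holds and $\beta(s)=|s|^{m-1}s$ on $[-M,M]$, then also
$\norm{e-e_h}_{L^{m+1}(Q)}\le C(\omega+\varepsilon_\tau)^{2/(m+1)}$,
with $C$ depending in addition on $m$.
\end{corollary}

\begin{proof}
Let $h_i$ be the largest diameter of the simplices that contain $x_i$. Let $B_i$ be the largest ball centred at $x_i$ and contained in their union. By shape regularity, its radius is comparable to $h_i$. Take $\rho_i=|B_i|^{-1}\one_{B_i}$. We have $|\Omega_i|=\int\varphi_i$ and $|\PiD^*v-\PiD v|\le h|\gD v|$ almost everywhere, so \assum{A1} holds.

The function $z_h=\PiD^*Rz$ is the Ritz projection of $z$. Since $\Omega$ is convex, the classical estimates \cite{BrennerScott} give
\begin{equation}\label{ritz}
\norm{\nabla z_h}\le\norm{\nabla z},\qquad\norm{z-z_h}\le C\min\big(h^2\norm{Az},h\norm{\nabla z}\big),\qquad\norm{z}_{H^2}\le C\norm{Az} .
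\end{equation}
Together with \eqref{lump}, this proves \eqref{lin1}. For any affine function $\ell$ we have $\int\rho_i\ell=\ell(x_i)$, and thus
\[
(Rz-Sz)_i=(z_h-\ell)(x_i)-\int_\Omega\rho_i(z-\ell).
\]
The ball $B_i$ contains a shape-regular simplex with vertex $x_i$, of diameter comparable to $h_i$, on which $z_h-\ell$ is affine. An inverse inequality on this simplex yields
\[
|\Omega_i|^{1/2}|(Rz-Sz)_i|\le C\big(\norm{z_h-z}_{L^2(B_i)}+\norm{z-\ell}_{L^2(B_i)}\big).
\]
For a suitable $\ell$, the last norm is at most $C\min(h^2|z|_{H^2(B_i)},h|z|_{H^1(B_i)})$. A point belongs to at most $d+1$ of the balls, so \eqref{lin2} follows from \eqref{ritz}.

Under \eqref{angle}, Assumption \assum{A3} holds with $c_{ij}=-(\nabla\varphi_i,\nabla\varphi_j)$ for $i\neq j$, and $c_i=-\sum_{x_j\in\partial\Omega}(\nabla\varphi_i,\nabla\varphi_j)$. Theorems \ref{th:basic} and \ref{th:main} thus give $\err\lesssim\omega+\varepsilon_\tau$. By \eqref{lump} and Lemma \ref{lem:stab}, $\norm{\theta_h-\beta(e_h)}_{L^2(Q)}\lesssim h$, and the first estimate follows from \eqref{zeta}. For the second one, $e$ and $e_h$ take values in $[-M,M]$, where $|a-b|^{m+1}\le C(\zeta(a)-\zeta(b))^2$.
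\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Preliminary estimates}

The first lemma allows the monotone relation to be tested when the exact enthalpy and the exact temperature are sampled at different points.

\begin{lemma}\label{lem:three}
For all $a,b,c\in\R$,
\[
(c-a)(\beta(c)-\beta(b))\ge\tfrac12(\zeta(c)-\zeta(b))^2-2q(a,b).
\]
\end{lemma}

\begin{proof}
We use \eqref{zeta} in each of three cases. If $b$ lies between $a$ and $c$, the left-hand side is at least $q(c,b)\ge(\zeta(c)-\zeta(b))^2$. If $a$ lies between $b$ and $c$, it is at least
\[
q(c,a)\ge(\zeta(c)-\zeta(a))^2\ge\tfrac12(\zeta(c)-\zeta(b))^2-q(a,b).
\]
If $c$ lies between $a$ and $b$, it is at least $-q(a,b)$, while $(\zeta(c)-\zeta(b))^2\le q(a,b)$.
\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
We have
\[
\sum_{n=1}^N\tau\norm{\nabla\theta^n}^2+\sum_{n=1}^N\tau\norm{\gD\vartheta^n}^2+\max_{0\le n\le N}|u^n|_\disc^2\lesssim1 .
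\]
Under \assum{A3}, we also have $|u_i^n|\le M$ for all $i$ and $n$.
\end{lemma}

\begin{proof}
Let $\mathcal B^n=\sum_i|\Omega_i|B(u_i^n)$. Testing \eqref{GS} with $\vartheta^n$ and using the convexity of $B$ gives
\[
\delta\mathcal B^n+\tau\norm{\gD\vartheta^n}^2\le\tau\norm{f^n}\,|\vartheta^n|_\disc .
\]
Since $\beta^2\le2LB$, the right-hand side is $\lesssim\tau(\mathcal B^n)^{1/2}$. After summation, $\max_n\mathcal B^n$ and $\sum_n\tau\norm{\gD\vartheta^n}^2$ are $\lesssim1$. By \assum{B1}, $|u^n|_\disc^2\lesssim1+\mathcal B^n$. The bound on $\theta^n$ is obtained in the same way from \eqref{semi}.

Under \assum{A3}, if $u^n$ has a positive maximum at $i$, then $(A_\disc\vartheta^n)_i\ge0$. Hence $u_i^n\le u_i^{n-1}+\tau\norm{f}_{L^\infty}$. Negative minima are treated likewise, and induction on $n$ concludes.
\end{proof}

The next lemma, and Lemma \ref{lem:time}, are proved in two settings at once. In the \emph{continuous setting}, $V=H^1_0(\Omega)$, $a(w,\psi)=(\nabla w,\nabla\psi)$, and $A$ and $(\cdot,\cdot)$ have their usual meaning. In the \emph{discrete setting}, \assum{A3} is assumed, and $V$, $a$, $A$ and $(\cdot,\cdot)$ stand for $X_\disc$, $a_\disc$, $A_\disc$ and $(\cdot,\cdot)_\disc$.

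\begin{lemma}[Kato's inequality]\label{lem:kato}
In either setting, let $w\in V$ with $Aw$ square integrable, let $c\ge0$, and let $\sigma$ be the indicator function of $\{w>c\}$. For all $\psi\in V$ with $0\le\psi\le1$,
\[
0\le(Aw,\sigma\psi)-a((w-c)^+,\psi)\le(Aw,\sigma).
\]
\end{lemma}

\begin{proof}
In the continuous setting, let $H_\epsilon(s)=\min(1,(s-c)^+/\epsilon)$. Then
\[
(Aw,H_\epsilon(w)\psi)-\int_\Omega H_\epsilon(w)\nabla w\cdot\nabla\psi=\int_\Omega\psi H_\epsilon'(w)|\nabla w|^2 .
\]
The right-hand side lies between $0$ and $\int H_\epsilon'(w)|\nabla w|^2=(Aw,H_\epsilon(w))$. We then let $\epsilon\to0$.

In the discrete setting, $|\Omega_i|(Aw)_i=\sum_jc_{ij}(w_i-w_j)+c_iw_i$. Considering the cases $w_i>c$ and $w_i\le c$ shows that $\nu=\sigma Aw-A(w-c)^+$ is non-negative. The quantity to estimate is $(\nu,\psi)$, and
\[
0\le(\nu,\psi)\le(\nu,1)=(Aw,\sigma)-\sum_ic_i(w_i-c)^+\le(Aw,\sigma).\qedhere
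\]
\end{proof}

\subsection{The cells in which the phase changes}

For $1\le n\le N$, set
\[
\mathcal L^n=\sum_{i\in I}\int_\Omega\!\int_\Omega(\varphi_i+\one_{\Omega_i})(x)\,\rho_i(y)\,q(e^n(x),e^n(y))\dd x\dd y+\int_{\Omega_\partial}e^n\theta^n .
\]
For a Lipschitz temperature, a cell in which the enthalpy jumps contributes $h$ times its measure. The following bound is therefore the one expected when these cells fill a region of measure $\mathcal O(h)$. Step 2 of its proof is a semigroup version of the translation argument used for the regularity of the porous medium equation, see \cite{Ebmeyer}.

\begin{lemma}\label{lem:layer}
Under \assum{A1}, $\sum_{n=1}^N\tau\mathcal L^n\lesssim h^2$.
\end{lemma}

\begin{proof}
\textbf{Step 1}: the boundary strip.

Let $\psi\in H^1_0(\Omega)$ with $0\le\psi\le1$. Lemma \ref{lem:kato}, applied to $\pm\theta^n$ with $c=0$, gives $a(|\theta^n|,\psi)\le(A\theta^n,\sgn(\theta^n)\psi)$. Since $\theta^n\in H^2_{\rm loc}(\Omega)$, we have $A\theta^n=0$ a.e. on $\{\theta^n=0\}$. Elsewhere, $\sgn\theta^n=\sgn e^n$. We may thus replace $\sgn\theta^n$ by $\sgn e^n$, and \eqref{semi} yields
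\[
\tau a(|\theta^n|,\psi)\le(\tau|f^n|+|e^{n-1}|-|e^n|,\psi).
\]
Summing over $n$ shows that $W=\sum_n\tau|\theta^n|\in H^1_0(\Omega)$ satisfies $-\Delta W\le M$ weakly. If $s$ denotes the distance to a supporting hyperplane of $\Omega$, the maximum principle gives $W\le\frac M2s({\rm diam}\,\Omega-s)$. Hence $W\lesssim\dist(\cdot,\partial\Omega)$. By convexity, the set $\Omega^r=\{x\in\Omega:\dist(x,\partial\Omega)\le r\}$ has measure $\lesssim r$. Therefore
\begin{equation}\label{strip}
\sum_{n=1}^N\tau\int_{\Omega^r}|\theta^n|\lesssim r^2\qquad\forall r>0 .
\end{equation}

\textbf{Step 2}: estimate at a fixed scale.

We show that, for all $r>0$,
\begin{equation}\label{scale}
\mathcal Q(r):=r^{-d}\sum_{n=1}^N\tau\iint_{x,y\in\Omega,\ |x-y|\le r}q(e^n(x),e^n(y))\dd x\dd y\lesssim r^2 .
\end{equation}
Let $G=\exp(-r^2A)$ and $K=A^{-1}({\rm Id}-G)$. The operator $K$ is self-adjoint on $L^2(\Omega)$, with $0\le K\le r^2$. Testing \eqref{semi} with $Ke^n$ and summing gives
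\[
\sum_{n=1}^N\tau(\theta^n,({\rm Id}-G)e^n)\le\tfrac12(Ke_0,e_0)+\sum_{n=1}^N\tau(f^n,Ke^n)\lesssim r^2 .
\]
The kernel $p$ of $G$ is symmetric and non-negative, and $G1\le1$. Hence
\[
(\theta^n,({\rm Id}-G)e^n)=\frac12\iint p(x,y)\,q(e^n(x),e^n(y))\dd x\dd y+\int_\Omega(1-G1)e^n\theta^n ,
\]
and both integrands are non-negative.

If $x\notin\Omega^{2r}$, then $p(x,\cdot)$ dominates the Dirichlet heat kernel of the ball $B(x,2r)$ at time $r^2$. By scaling, $p(x,y)\ge c(d)r^{-d}$ for $|x-y|\le r$. This bounds the part of $\mathcal Q(r)$ where $x\notin\Omega^{2r}$. In the remaining part, $x$ and $y$ both lie in $\Omega^{3r}$. There we use $q(e^n(x),e^n(y))\le2M(|\theta^n(x)|+|\theta^n(y)|)$ and \eqref{strip}. This proves \eqref{scale}.

\textbf{Step 3}: conclusion.

Let $r_l=2^{1-l}h$ for $l\ge0$, and consider the indices $i$ with $r_{l+1}<2h_i\le r_l$. For these indices, $\rho_i\lesssim r_l^{-d}$, and the integrand in $\mathcal L^n$ vanishes unless $|x-y|\le r_l$. Since $\sum_i(\varphi_i+\one_{\Omega_i})\le2$, they contribute $\lesssim\mathcal Q(r_l)\lesssim r_l^2$ to $\sum_n\tau\mathcal L^n$. The sum over $l$ is $\lesssim h^2$. The integral over $\Omega_\partial$ is bounded by \eqref{strip} with $r=h$.
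\end{proof}

\subsection{Time translates of the enthalpy}

Standard estimates on time translates control the temperature, and give no information where $\beta$ is flat. The next lemma controls the enthalpy itself. We write an equation for each truncation of the enthalpy, as in the kinetic formulation \cite{CP} and the regularity theory based on it \cite{Gess}. The argument of Alt and Luckhaus \cite{AL} is then applied to each of these equations.

\begin{lemma}\label{lem:time}
For $1\le k<N$,
\[
\sum_{p=1}^{N-k}\norm{e^{p+k}-e^p}^2\lesssim k,\qquad\mbox{and, under \assum{A3},}\qquad\sum_{p=1}^{N-k}|u^{p+k}-u^p|_\disc^2\lesssim k .
\]
\end{lemma}

\begin{proof}
We treat both settings together. In the discrete one, $e^n$, $\theta^n$ and $f^n$ stand for $u^n$, $\vartheta^n$ and $\overline Pf^n$, and $\norm{\cdot}$ for $|\cdot|_\disc$. In both, $|e^n|\le M$, and we write $\norm{g}_1=(|g|,1)$.

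\textbf{Step 1}: reduction to a strictly increasing $\beta$.

For $0<\epsilon\le1$, the function $\beta(s)+\epsilon s$ satisfies \assum{B2} with the same intervals, the same $\Lambda$, and $b_j+\epsilon$ instead of $b_j$. Let $e^n_\epsilon$ be the corresponding solution, which is also bounded by $M$. Subtract the equations for $e^n_\epsilon$ and $e^n$, and test with $A^{-1}(e_\epsilon^n-e^n)$. By monotonicity of $\beta$,
\[
(A^{-1}(e_\epsilon^n-e^n),e_\epsilon^n-e^n)\lesssim\epsilon .
\]
Hence $e_\epsilon^n\to e^n$ weakly in $L^2$. The desired bound is stable under weak limits, so we may assume that $\beta'\ge\epsilon$ and $b_j>0$, provided that the constants do not depend on $\epsilon$. In this case $e^n\in V$ for $n\ge1$.

\textbf{Step 2}: the equation above a given level.

Let $v\in[0,M]$ and $F(s)=(s-v)^+$. For $\psi\in V$ with $0\le\psi\le1$, set
\[
\mathcal R_v^n(\psi)=(\delta F(e^n),\psi)+\tau a((\theta^n-\beta(v))^+,\psi).
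\]
Let $\sigma$ be the indicator function of $\{e^n>v\}=\{\theta^n>\beta(v)\}$. Since $F$ is convex, $\gamma=\sigma\,\delta e^n-\delta F(e^n)$ is non-negative. Let $\mathcal N=(A\theta^n,\sigma\psi)-a((\theta^n-\beta(v))^+,\psi)$. The equation $\delta e^n+\tau A\theta^n=\tau f^n$ gives
\[
\mathcal R_v^n(\psi)=\tau(f^n,\sigma\psi)-(\gamma,\psi)-\tau\mathcal N .
\]
By Lemma \ref{lem:kato} and the same equation,
\[
0\le(\gamma,\psi)+\tau\mathcal N\le(\gamma,1)+\tau(A\theta^n,\sigma)=\tau(f^n,\sigma)-(\delta F(e^n),1).
\]
Consequently,
\begin{equation}\label{Rv}
|\mathcal R_v^n(\psi)|\le\mu_v^n:=2\tau\norm{f^n}_1+\norm{F(e^{n-1})}_1-\norm{F(e^n)}_1,\qquad\sum_{n=1}^N\mu_v^n\le2M|\Omega| .
\end{equation}

\textbf{Step 3}: the estimate between two levels.

Let $J=[v,v']\subset[0,M]$ be an interval on which $0<b\le\beta'\le\Lambda b$. Define
\[
e_J^n=(e^n-v)^+-(e^n-v')^+,\qquad\theta_J^n=(\theta^n-\beta(v))^+-(\theta^n-\beta(v'))^+ .
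\]
Thus $e_J^n=\int_0^{e^n}\one_J$ and $\theta_J^n=\int_0^{e^n}\one_J\beta'$. For $p\ge1$, the function $\psi=e_J^p/|J|$ is admissible in Step 2. Subtracting $\mathcal R_{v'}^n(\psi)$ from $\mathcal R_v^n(\psi)$ and setting $\mu^n=\mu_v^n+\mu_{v'}^n$, we get
\begin{equation}\label{trunc}
\big|(\delta e_J^n,e_J^p)+\tau a(\theta_J^n,e_J^p)\big|\le|J|\mu^n\qquad(1\le n,p\le N).
\end{equation}

Let $\Gamma^n=a(\theta_J^n,e_J^n)$. Take $p=n$ in \eqref{trunc} and sum over $n$. Since $\norm{e_J^0}^2\le|J|\,\norm{e^0}_1$, we obtain
\begin{equation}\label{Gamma}
\sum_{n=1}^N\tau\Gamma^n\le\tfrac12\norm{e_J^0}^2+|J|\sum_{n=1}^N\mu^n\lesssim|J| .
\end{equation}
Any increment of $\theta_J^n$ is the corresponding increment of $e_J^n$ multiplied by a number in $[b,\Lambda b]$. By the chain rule in the continuous setting, and by \assum{A3} in the discrete one, it follows that
\[
a(\theta_J^n,\theta_J^n)\le\Lambda b\,\Gamma^n,\qquad b\,a(e_J^p,e_J^p)\le\Gamma^p .
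\]
The Cauchy--Schwarz inequality then gives $|a(\theta_J^n,e_J^p)|\le\frac12\sqrt\Lambda\,(\Gamma^n+\Gamma^p)$, a bound which does not involve $b$. Using \eqref{trunc} with the indices $p$ and $p+k$, we find
\begin{align*}
\norm{e_J^{p+k}-e_J^p}^2&=\sum_{n=p+1}^{p+k}(\delta e_J^n,e_J^{p+k}-e_J^p)\\
&\le\sum_{n=p+1}^{p+k}\Big(2|J|\mu^n+\tfrac12\sqrt\Lambda\,\tau\,(2\Gamma^n+\Gamma^p+\Gamma^{p+k})\Big).
\end{align*}
When we sum over $p$, each index $n$ occurs at most $k$ times. By \eqref{Rv} and \eqref{Gamma},
\begin{equation}\label{oneJ}
\sum_{p=1}^{N-k}\norm{e_J^{p+k}-e_J^p}^2\lesssim k|J| .
\end{equation}

\textbf{Step 4}: conclusion.

Changing $e^n$ into $-e^n$ and $\beta(s)$ into $-\beta(-s)$ shows that \eqref{oneJ} also holds for $J\subset[-M,0]$, with $e_J^n=\int_0^{e^n}\one_J$. If $0$ is interior to one of the intervals $J_j$, we split that interval at $0$. Then $e^n=\sum_je_{J_j}^n$, and the triangle inequality gives
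\[
\Big(\sum_{p=1}^{N-k}\norm{e^{p+k}-e^p}^2\Big)^{1/2}\lesssim k^{1/2}\sum_j|J_j|^{1/2}\lesssim k^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of the error estimates}

\begin{proof}[Proof of Theorems \ref{th:basic} and \ref{th:main}]
Set $\omega=h\tau^{-1/4}$ for Theorem \ref{th:basic}, and $\omega=h(1+|\ln h|)^{1/2}$ for Theorem \ref{th:main}. In both cases $h\lesssim\omega$. Let
\[
E^n=u^n-Pe^n,\qquad Z^n=\norm{\zeta(\PiD u^n)-\zeta(e^n)}^2 .
\]
By Lemma \ref{lem:stab}, $|E^n|_\disc\lesssim1$.

\textbf{Step 1}: the error equation.

Apply $P$ to \eqref{semi} and subtract the result from \eqref{GS}. Since $PA\theta^n=A_\disc R\theta^n$,
\[
\delta E^n+\tau A_\disc(\vartheta^n-R\theta^n)=\tau(\overline P-P)f^n,\qquad E^0=(\overline P-P)e_0 .
\]
By \eqref{lump}, $\norm{(\overline P-P)g}_{-1,\disc}\le\kappa h\norm{g}$. Testing with $A_\disc^{-1}E^n$ therefore gives
\begin{equation}\label{erreq}
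\tfrac12\delta\big(\norm{E^n}_{-1,\disc}^2\big)+\tau T_1^n+\tau T_2^n\le\kappa\tau h\norm{f^n}\,\norm{E^n}_{-1,\disc},
\end{equation}
where $T_1^n=(E^n,\vartheta^n-S\theta^n)_\disc$ and $T_2^n=(E^n,(S-R)\theta^n)_\disc$.

\textbf{Step 2}: estimate of $T_1^n$.

The definitions of $P$ and $S$, and Lemma \ref{lem:three}, give
\begin{align*}
T_1^n&=\sum_i\iint\varphi_i(x)\rho_i(y)\big(u_i^n-e^n(x)\big)\big(\beta(u_i^n)-\beta(e^n(y))\big)\dd x\dd y\\
&\ge\tfrac12\widetilde Z^n-2\sum_i\iint\varphi_i(x)\rho_i(y)\,q(e^n(x),e^n(y))\dd x\dd y,
\end{align*}
where $\widetilde Z^n=\sum_i|\Omega_i|\int\rho_i(y)(\zeta(u_i^n)-\zeta(e^n(y)))^2\dd y$. By the triangle inequality and \eqref{zeta},
\[
Z^n\le2\widetilde Z^n+2\sum_i\iint\one_{\Omega_i}(x)\rho_i(y)\,q(e^n(x),e^n(y))\dd x\dd y+\int_{\Omega_\partial}e^n\theta^n .
\]
Hence
\begin{equation}\label{T1}
T_1^n\ge\tfrac14Z^n-2\mathcal L^n .
\end{equation}

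\textbf{Step 3}: estimate of $T_2^n$.

Let $D=(S-R)A^{-1}$. By \eqref{lin2},
\begin{equation}\label{D}
|Dg|_\disc\le\kappa\min\big(h^2\norm{g},\,h\norm{g}_{-1}\big)\qquad\forall g\in L^2(\Omega).
\end{equation}
Equation \eqref{semi} shows that $\tau(S-R)\theta^n=\tau Df^n-D\delta e^n$. Fix $1\le N'\le N$. Then
\begin{equation}\label{T2a}
\Big|\sum_{n=1}^{N'}\tau T_2^n\Big|\lesssim h^2+|Y_1|,\qquad\mbox{where }Y_1=\sum_{n=1}^{N'}(D\delta e^n,E^n)_\disc .
\end{equation}

We extend the two sequences to $n\in\mathbb Z$. Let $\tilde e^n$ be equal to $e^0$ for $n<0$, to $e^n$ for $0\le n\le N'$, and to $e^{N'}$ for $n>N'$. Let $\widetilde E^n$ be equal to $E^n$ for $1\le n\le N'$, and to $0$ otherwise. For $k\ge1$, set
\[
g_k^n=D(\tilde e^n-\tilde e^{n-k}),\qquad Y_k=\frac1k\sum_{n\in\mathbb Z}(g_k^n,\widetilde E^n)_\disc .
\]
This agrees with \eqref{T2a} for $k=1$. Since $g_{2k}^n=g_k^n+g_k^{n-k}$, a shift of the index gives
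\begin{equation}\label{dyadic}
Y_k-Y_{2k}=\frac1{2k}\sum_{n\in\mathbb Z}(g_k^n,\widetilde E^n-\widetilde E^{n+k})_\disc .
\end{equation}

At most $2k$ non-zero differences $\tilde e^n-\tilde e^{n-k}$ involve an index outside $[1,N']$, and each of them is bounded. Lemma \ref{lem:time} thus gives $\sum_n\norm{\tilde e^n-\tilde e^{n-k}}^2\lesssim k$. On the other hand, by \eqref{semi} and Lemma \ref{lem:stab},
\[
\sum_{n\in\mathbb Z}\norm{\tilde e^n-\tilde e^{n-k}}_{-1}^2\le k^2\sum_{n=1}^N\norm{\delta e^n}_{-1}^2\lesssim k^2\tau .
\]
Together with \eqref{D}, these two bounds yield
\begin{equation}\label{gk}
\Big(\sum_{n\in\mathbb Z}|g_k^n|_\disc^2\Big)^{1/2}\lesssim\min\big(h^2k^{1/2},\,hk\tau^{1/2}\big).
\end{equation}
Let $k_*$ be the smallest power of two such that $k_*\ge N$. By \eqref{D}, $|Y_{k_*}|\lesssim h^2N/k_*\le h^2$. It remains to sum \eqref{dyadic} over the powers of two $k<N$.

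For Theorem \ref{th:basic}, we only use $\sum_n|\widetilde E^n-\widetilde E^{n+k}|_\disc^2\lesssim N$. Then $|Y_k-Y_{2k}|\lesssim h^2(N/k)^{1/2}$, and so $|Y_1|\lesssim h^2N^{1/2}\lesssim\omega^2$.

For Theorem \ref{th:main}, we apply Lemma \ref{lem:time} to both $u^n$ and $e^n$. Recalling that $|Pg|_\disc\le\norm{g}$, and again setting aside at most $2k$ bounded terms, we get $\sum_n|\widetilde E^n-\widetilde E^{n+k}|_\disc^2\lesssim k$. Then \eqref{dyadic} and \eqref{gk} give
\[
|Y_k-Y_{2k}|\lesssim\min\big(h^2,\,h(k\tau)^{1/2}\big).
\]
The terms with $k\tau\le h^2$ are bounded by a geometric series of sum $\lesssim h^2$. The number of powers of two with $h^2<k\tau<T$ is $\lesssim1+|\ln h|$. Hence $|Y_1|\lesssim\omega^2$ in this case too. We have proved that
\begin{equation}\label{T2}
\Big|\sum_{n=1}^{N'}\tau T_2^n\Big|\lesssim\omega^2\qquad(1\le N'\le N).
\end{equation}

\textbf{Step 4}: conclusion.

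Sum \eqref{erreq} over $n\le N'$, and use \eqref{T1}, Lemma \ref{lem:layer} and \eqref{T2}. This gives
\[
\norm{E^{N'}}_{-1,\disc}^2+\sum_{n=1}^{N'}\tau Z^n\lesssim\omega^2+h\max_n\norm{E^n}_{-1,\disc}.
\]
Taking the maximum over $N'$ and applying Young's inequality, we obtain
\begin{equation}\label{space}
\max_n\norm{E^n}_{-1,\disc}^2+\sum_{n=1}^N\tau Z^n\lesssim\omega^2 .
\end{equation}
For $z\in C_c^\infty(\Omega)$, write
\[
(\PiD u^n-e^n,z)=(\PiD u^n,z-\PiD Rz)+(E^n,Rz)_\disc+(e^n,\PiD^*Rz-z).
\]
By \eqref{lump}, \eqref{lin1} and \eqref{space}, the right-hand side is $\lesssim\omega\norm{\nabla z}$. Hence $\norm{\PiD u^n-e^n}_{-1}\lesssim\omega$. Combining this bound and \eqref{space} with Proposition \ref{prop:time} gives $\err\lesssim\omega+\varepsilon_\tau$.
\end{proof}

\section{Optimality of the order}\label{sec:sharp}

A piecewise constant reconstruction cannot in general be more than first-order accurate. For bounded data, the following example shows that a post-processing of the discrete solution cannot do better.

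\begin{proposition}
Consider the enthalpy method on a quasi-uniform family of meshes, with $f=0$. There is $c>0$ such that, for every sufficiently fine mesh, some $e_0$ with $|e_0|\le1$ satisfies
\[
u^n=0\ \mbox{ for all $n$ and all $\tau$},\qquad\norm{e_0}_{-1}\ge ch .
\]
If $\beta(s)=s$ on $[-1,1]$, then also $\norm{\theta}_{L^2(Q)}\ge ch$.
\end{proposition}

\begin{proof}
Each $\Omega_i$ contains the ball $B(x_i,r)$, where $r$ is a fixed multiple of $h$, and the number of interior vertices is comparable to $h^{-d}$. Take a non-zero $\psi\in C_c^\infty(B(0,1))$ with $|\psi|\le1$ and $\int\psi=0$, and set $e_0=\sum_i\psi((\cdot-x_i)/r)$. Then $\overline Pe_0=0$, so the discrete solution vanishes. Moreover, $\norm{e_0}_{-1}\ge\norm{e_0}^2/\norm{\nabla e_0}\ge ch$.

If $\beta(s)=s$ on $[-1,1]$, then \eqref{pde} is the heat equation. With $\lambda_1$ the first eigenvalue of $A$, an eigenfunction expansion gives
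\[
\norm{\theta}_{L^2(Q)}^2\ge\tfrac12\big(1-\exp(-2\lambda_1T)\big)\norm{e_0}_{-1}^2 .\qedhere
\]
\end{proof}

The order in $h$ in Theorem \ref{th:main} is thus the same, up to the logarithm, as for the heat equation with bounded data.

\section{Appendix}\label{sec:app}

\subsection{Error estimate for the time discretisation}

Estimates of the following type are known \cite{Rulla,NSV}. We include a proof of the form used above.

\begin{proposition}\label{prop:time}
The solutions to \eqref{pde} and \eqref{semi} satisfy
\[
\max_{0\le n\le N}\norm{e(t_n)-e^n}_{-1}^2+\sum_{n=1}^N\int_{t_{n-1}}^{t_n}\norm{\zeta(e(t))-\zeta(e^n)}^2\dd t\lesssim\varepsilon_\tau^2 .
\]
\end{proposition}

\begin{proof}
For $t\in[t_{n-1},t_n]$, set $\lambda=(t_n-t)/\tau$ and
\[
\hat e=\lambda e^{n-1}+(1-\lambda)e^n,\qquad\Phi(t)=\int_{t_{n-1}}^t(f-f^n),\qquad y=e-\hat e-\Phi .
\]
The function $\Phi$ vanishes at every $t_n$, and $|\Phi|\lesssim\tau$. We have $y(t_n)=e(t_n)-e^n$, $y(0)=0$ and $\partial_ty+A(\theta-\theta^n)=0$. Testing with $A^{-1}y$ gives
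\[
\frac12\frac{\rm d}{{\rm d}t}\norm{y}_{-1}^2+(\theta-\theta^n,e-\hat e)=(\theta-\theta^n,\Phi).
\]
By Lemma \ref{lem:three} and \eqref{zeta},
\begin{align*}
(\theta-\theta^n)(e-\hat e)&=\lambda(e-e^{n-1})(\theta-\theta^n)+(1-\lambda)q(e,e^n)\\
&\ge\tfrac12(\zeta(e)-\zeta(e^n))^2-2\,\delta e^n\,\delta\theta^n ,
\end{align*}
where $\theta^0=\beta(e_0)$. Also $(\theta-\theta^n,\Phi)\le\frac14\norm{\zeta(e)-\zeta(e^n)}^2+C\tau^2$. After integration in time, the quantity to estimate is $\lesssim\tau^2+\tau\Sigma$, with $\Sigma=\sum_{n=1}^N(\delta e^n,\delta\theta^n)$.

If $\theta^{n-1}\in H^1_0(\Omega)$, we can test \eqref{semi} with $\delta\theta^n$. Using $\norm{\delta\theta^n}^2\le L(\delta e^n,\delta\theta^n)$ and Young's inequality, we get
\[
(\delta e^n,\delta\theta^n)\le L\tau^2\norm{f^n}^2+\tau\big(\norm{\nabla\theta^{n-1}}^2-\norm{\nabla\theta^n}^2\big).
\]
If $\beta(e_0)\in H^1_0(\Omega)$, summing from $n=1$ gives $\Sigma\lesssim\tau(1+\norm{\nabla\beta(e_0)}^2)$. In general we sum from $n=2$. The first term of $\Sigma$ is bounded, and $\tau\norm{\nabla\theta^1}^2\lesssim1$ by Lemma \ref{lem:stab}, so $\Sigma\lesssim1$.
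\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S.~Luckhaus. Quasilinear elliptic-parabolic differential equations. \emph{Math. Z.}, 183:311--341, 1983.

\bibitem{BrennerScott} S.~C. Brenner and L.~R. Scott. \emph{The Mathematical Theory of Finite Element Methods}. Springer, third edition, 2008.

\bibitem{Brezis} H.~Brezis. Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations. In \emph{Contributions to Nonlinear Functional Analysis}, pages 101--156. Academic Press, 1971.

\bibitem{BS} H.~Brezis and W.~A. Strauss. Semi-linear second-order elliptic equations in $L^1$. \emph{J. Math. Soc. Japan}, 25:565--590, 1973.

\bibitem{CDGMBP} C.~Canc\`es, J.~Droniou, C.~Guichard, G.~Manzini, M.~Bastidas Olivares, and I.~S. Pop. Error estimates for the gradient discretisation method on degenerate parabolic equations of porous medium type. In \emph{Polyhedral Methods in Geosciences}. Springer, 2021.

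\bibitem{CP} G.-Q. Chen and B.~Perthame. Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 20:645--668, 2003.

\bibitem{DE} J.~Droniou and R.~Eymard. Uniform-in-time convergence of numerical methods for non-linear degenerate parabolic equations. \emph{Numer. Math.}, 132:721--766, 2016.

\bibitem{GDM} J.~Droniou, R.~Eymard, T.~Gallou\"et, C.~Guichard, and R.~Herbin. \emph{The Gradient Discretisation Method}. Springer, 2018.

\bibitem{DNS} J.~Droniou, N.~Nataraj, and D.~Shylaja. The gradient discretisation method for optimal control problems, with super-convergence for non-conforming finite elements and mixed-hybrid mimetic finite differences. arXiv:1608.01726, 2016.

\bibitem{Ebmeyer} C.~Ebmeyer. Regularity in Sobolev spaces for the fast diffusion and the porous medium equation. \emph{J. Math. Anal. Appl.}, 307:134--152, 2005.

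\bibitem{EL} C.~Ebmeyer and W.~B. Liu. Finite element approximation of the fast diffusion and the porous medium equations. \emph{SIAM J. Numer. Anal.}, 46:2393--2410, 2008.

\bibitem{Elliott} C.~M. Elliott. Error analysis of the enthalpy method for the Stefan problem. \emph{IMA J. Numer. Anal.}, 7:61--71, 1987.

\bibitem{EFGHG} R.~Eymard, P.~F\'eron, T.~Gallou\"et, R.~Herbin, and C.~Guichard. Gradient schemes for the Stefan problem. \emph{Int. J. Finite Vol.}, 10, 2013.

\bibitem{Gess} B.~Gess. Optimal regularity for the porous medium equation. \emph{J. Eur. Math. Soc.}, 23:425--465, 2021.

\bibitem{JR} J.~W. Jerome and M.~E. Rose. Error estimates for the multidimensional two-phase Stefan problem. \emph{Math. Comp.}, 39:377--414, 1982.

\bibitem{MR} C.~Meyer and A.~R\"osch. Superconvergence properties of optimal control problems. \emph{SIAM J. Control Optim.}, 43:970--985, 2004.

\bibitem{Nochetto} R.~H. Nochetto. Error estimates for two-phase Stefan problems in several space variables, I: linear boundary conditions. \emph{Calcolo}, 22:457--499, 1985.

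\bibitem{NSV} R.~H. Nochetto, G.~Savar\'e, and C.~Verdi. A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations. \emph{Comm. Pure Appl. Math.}, 53:525--589, 2000.

\bibitem{NV} R.~H. Nochetto and C.~Verdi. Approximation of degenerate parabolic problems using numerical integration. \emph{SIAM J. Numer. Anal.}, 25:784--814, 1988.

\bibitem{Rose} M.~E. Rose. Numerical methods for flows through porous media. I. \emph{Math. Comp.}, 40:435--467, 1983.

\bibitem{Rulla} J.~Rulla. Error analysis for implicit approximations to solutions to Cauchy problems. \emph{SIAM J. Numer. Anal.}, 33:68--87, 1996.

\bibitem{RW} J.~Rulla and N.~J. Walkington. Optimal rates of convergence for degenerate parabolic problems in two dimensions. \emph{SIAM J. Numer. Anal.}, 33:56--67, 1996.

\bibitem{Vazquez} J.~L. V\'azquez. \emph{The Porous Medium Equation: Mathematical Theory}. Oxford University Press, 2007.

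\bibitem{XZ} J.~Xu and L.~Zikatanov. A monotone finite element scheme for convection-diffusion equations. \emph{Math. Comp.}, 68:1429--1446, 1999.

\end{thebibliography}

\end{document}
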